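# Natural Selection of Heritable Heterogeneity in Risk Aversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under aggregate risk, a population grows fastest when its members differ in their risk aversion. The existing explanation of these differences requires a gene that generates them in the right proportions. We show that selection finds the proportions by itself when preferences are imperfectly inherited. Each child receives her parent's preference with probability $\delta\in(0,1)$ and otherwise that of a random adult. For risks of any size, the population attains at least $1-\delta$ times the optimal growth rate, and this factor is tight. For small risks we determine the long-run distribution of risk aversion exactly, without assuming a functional form for utility. At every level of fitness, relative risk aversion is distributed according to a Dirichlet process whose mean is uniform on $[\delta,2-\delta]$. This law depends neither on the initial population nor on the frequencies of the decision problems. It follows from a general convergence theorem for selection among a continuum of types under correlated shocks.

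## 1 Introduction

When a risk is shared by everyone who takes it, a population benefits from having only some of its members take it (Lewontin and Cohen, 1969; Robson, 1996). Heller and Nehama (2023) show that this hedging can be carried out by agents who each maximize a preference. They construct a distribution of preferences, ranging from risk neutrality to harmonic utility, that maximizes the growth rate in every choice between a safe and a risky alternative. Their simulations indicate that constant relative risk aversion (CRRA), with a coefficient uniform on $[0,2]$, is nearly as good.

Their analysis is static, and the differences between agents are not heritable. Everyone carries one gene, which assigns risk attitudes in the optimal proportions. This leaves open whether selection among the preferences themselves would produce such a distribution. The question is relevant because risk attitudes do pass from parents to children (Dohmen et al., 2012).

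With perfect inheritance the answer is negative. Suppose that the safe alternative gives one offspring, and the risky one gives $100$ or $0.01$ with equal probabilities. A population that splits evenly between them grows by a factor of $5.05$ per generation. If every lineage always makes the same choice, the long-run growth rate is $1$.

We show that the answer changes once inheritance is imperfect. In the example, if each child has two parents and takes the preference of either one, the growth rate exceeds $2.5$.

**Highlights of the Model.** Each agent has a preference and chooses deterministically. With probability $\delta$ a child receives her parent's preference. Otherwise she receives that of a random member of the parent's generation, who may be a second parent or a role model. The transmission rule contains no information about which preferences are desirable, and no agent knows the population's aggregate behavior.

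**Main Results.** Theorem 1 applies to arbitrary stakes and to every realization of the shocks. With at most $n$ alternatives per generation, a sufficiently diverse population attains at least $(1-\delta)^{n-1}$ times the growth rate of a population whose distribution of preferences is held fixed. The factor is tight. In the setting of Heller and Nehama, the guarantee is $1-\delta$ times the optimum.

Theorems 2 and 3 are the main contribution. Theorem 2 considers small risks and an arbitrary compact space of types. It shows that the population fluctuates, according to a Dirichlet process, around the maximizer of
$$(1-\delta)\times(\text{log growth rate of the mixture})+\delta\times(\text{average log growth rate of its types in isolation}).$$
Theorem 3 lets smooth utility functions compete, including risk-loving ones and ones whose relative risk aversion varies. At every level of fitness, the long-run distribution of relative risk aversion is the Dirichlet process with parameter
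$$\frac1\delta\times\text{Lebesgue measure on }[\delta,2-\delta].$$
As $\delta\to0$, this random distribution converges to the uniform distribution on $[0,2]$. The distribution that Heller and Nehama proposed on numerical grounds is therefore a limiting outcome of selection.

**Related Literature.** Our transmission rule is the vertical and oblique transmission of Cavalli-Sforza and Feldman (1981); see also Bisin and Verdier (2001). Ram et al. (2018) study it with two traits and fluctuating selection. The same recursion is the lottery model of Chesson and Warner (1981), whose capacity to maintain diversity is well known (see also Ellner and Hairston, 1994). It is also the Soft-Bayes algorithm of Orseau et al. (2017). Theorem 1 sharpens their regret bound and uses their telescoping argument.

For finitely many types, Dirichlet stationary laws of the diffusion approximation go back to Gillespie (1980) and Turelli (1981); see also Hatfield and Chesson (1997) and Hofbauer and Imhof (2009). Gillespie (1977) studies the sampling theory of the symmetric many-allele case. What is new in Theorem 2 is global convergence with a continuum of types and a general, possibly degenerate, covariance, which is what competition among utility functions requires. The recurrence arguments used for finitely many types do not apply, because an atomless population stays atomless while its limit is purely atomic. We use an entropy inequality that does not depend on the dimension.

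**Structure.** Section 2 sets up the dynamics. Section 3 treats risks of any size, and Section 4 treats small risks. Sections 5 and 6 contain a discussion and a conclusion. Two lemmas are proved in the appendices.

## 2 Model

There is a continuum of agents, each living for one generation $t=0,1,\dots$. An agent's *type* $\theta\in\Theta$ determines her choice from every menu of alternatives. In generation $t$ all agents face the same menu. After they choose, the aggregate shocks are realized, and an agent of type $\theta$ has $y_t(\theta)\ge0$ offspring. Agents who choose the same alternative have the same number of offspring.

For a measure $x$ and a function $f$, write $x(f)=\int f\,dx$. We use $\|\cdot\|$ for the supremum norm and $D(\cdot\|\cdot)$ for relative entropy.

**Growth rate.** Let $\Phi_t$ be the distribution of types and let $\bar y_t=\Phi_t(y_t)$. The size of the population is $w(T)=\prod_{t<T}\bar y_t$, and its growth rate is $\liminf_T w(T)^{1/T}$. A benchmark population whose distribution is reset to $\Psi$ in every generation has size $w^\Psi(T)=\prod_{t<T}\Psi(y_t)$. The populations of Heller and Nehama are of this kind.

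**Inheritance.** Fix $\delta\in(0,1)$ and put $k=(1-\delta)/\delta$. The transmission rule gives
$$\Phi_{t+1}(d\theta)=\Big(1-\delta+\delta\,\frac{y_t(\theta)}{\bar y_t}\Big)\Phi_t(d\theta).\tag{1}$$
In each generation, $\delta$ is the slope of the regression of a child's trait on her parent's.

*Remark 1.* Equation (1) with $\delta=1/2$ describes sexual reproduction with a single haploid locus. Each agent's offspring are sired by random members of her generation, and each child inherits either parent's type with equal probability.

We will use Gibbs' inequality: whenever $D(\Psi\|\Phi_0)<\infty$,
$$\Psi\Big(\ln\frac{d\Phi_T}{d\Phi_0}\Big)\le D(\Psi\|\Phi_0).\tag{2}$$

**Preferences.** In the basic problem the menu consists of a safe number $\mu>0$ and a finitely supported lottery $\boldsymbol y$. Type $\theta$ has a certainty equivalent $CE_\theta(\boldsymbol y)$ and chooses the lottery iff $CE_\theta(\boldsymbol y)>\mu$. The *risk-neutral* type has certainty equivalent $\mathbb E[\boldsymbol y]$. The *harmonic* type has certainty equivalent $\mathbb{HM}[\boldsymbol y]=1/\mathbb E[1/\boldsymbol y]$.

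Let $\alpha^\star(\boldsymbol y,\mu)$ maximize $\mathbb E\ln(\alpha\boldsymbol y+(1-\alpha)\mu)$ over $\alpha\in[0,1]$. Heller and Nehama (2023, Corollary 1) construct a distribution $\Phi^\star$ under which a share $\alpha^\star(\boldsymbol y,\mu)$ chooses the lottery in every problem. All its types satisfy $\mathbb{HM}\le CE_\theta\le\mathbb E$.

## 3 Results for Risks of Any Size

When $\delta=0$ the distribution of types never changes. When $\delta=1$ the types grow separately, so a finite collection of them does no better than its best member. For intermediate $\delta$ the population both responds to selection and stays diversified.

**Lemma 1.** *Let $\alpha$ be a probability vector, let $q_i\ge0$, and put $b_i=\ln(1+q_i/k)$. Then*
$$\ln\sum_i\alpha_iq_i\le(k+1)\ln(1-\delta)+\sum_i(1+k\alpha_i)b_i.$$

*Proof.* Since $b_i\ge0$, we may drop the indices with $\alpha_i=0$. Put $j_i=k\alpha_i$, $s_i=(1+j_i)b_i$ and $s=\sum_is_i$. The claim is trivial if $s=0$. The function $\varphi_i(v)=j_i(e^{v/(1+j_i)}-1)$ is convex, vanishes at zero, and satisfies $\varphi_i(s_i)=\alpha_iq_i$. Hence
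$$\sum_i\alpha_iq_i\le\sum_i\frac{s_i}{s}\varphi_i(s)\le\max_i\varphi_i(s).$$
The maximum of $e^{-v}\varphi_i(v)$ is $(j_i/(1+j_i))^{1+j_i}$. This expression increases in $j_i\le k$, so it is at most $(1-\delta)^{k+1}$. ∎

**Theorem 1.** *Let $D(\Psi\|\Phi_0)<\infty$, and let $\Theta_1,\dots,\Theta_n$ be sets of positive $\Phi_0$-mass. Suppose that in each generation, every alternative chosen by a positive share of $\Psi$ is chosen by all the types in some $\Theta_j$. Then, for every $T$ and every realization of the shocks,*
$$w(T)\ge\frac{(1-\delta)^{(n-1)T}}{K}\,w^\Psi(T),\qquad K=\frac{e^{kD(\Psi\|\Phi_0)}}{\prod_j\Phi_0(\Theta_j)}.$$
*The factor $(1-\delta)^{n-1}$ cannot be increased, even for a fixed menu of $n$ alternatives with i.i.d. shocks.*

*Proof.* Each $\Phi_t$ is equivalent to $\Phi_0$. Thus $\bar y_t=0$ implies $\Psi(y_t)=0$, and we may assume that $\bar y_t>0$ for all $t<T$.

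Put $b_t=\ln(1+y_t/(k\bar y_t))\ge0$ and $\Psi_j=\Phi_0(\cdot\mid\Theta_j)$. Apply Lemma 1 to the alternatives used by $\Psi$. Distinct alternatives are chosen by distinct sets $\Theta_j$, so
$$\ln\frac{\Psi(y_t)}{\bar y_t}\le(k+1)\ln(1-\delta)+k\Psi(b_t)+\sum_j\Psi_j(b_t).$$
By (1), $\sum_{t<T}b_t=\ln(d\Phi_T/d\Phi_0)-T\ln(1-\delta)$. Summing over $t$, and applying (2) to $\Psi$ and to each $\Psi_j$, gives
$$\ln\frac{w^\Psi(T)}{w(T)}\le\ln K-(n-1)T\ln(1-\delta).$$

For tightness, take a safe alternative that yields $1$, and $n-1$ risky alternatives that yield $H$ on disjoint events of probability $p$ and zero otherwise. Let one type choose each alternative.

After $S$ consecutive failures, the share of a risky alternative is at most $(1-\delta)^S$. If it then succeeds, $\bar y_t\le1+H(1-\delta)^S$. If no risky alternative succeeds, $\bar y_t\le1$. The gaps $S$ between the successes of an alternative are i.i.d. with mean $(1-p)/p$. Almost surely, therefore,
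$$\limsup_T\frac{\ln w(T)}T\le(n-1)p\,\mathbb E\ln\big(1+H(1-\delta)^S\big).$$
As $H\to\infty$, the right side equals $(n-1)[p\ln H+(1-p)\ln(1-\delta)]+o(1)$.

A benchmark with share $p$ on each risky alternative has log growth rate at least $(n-1)p\ln(pH)+p_0\ln p_0$, where $p_0=1-(n-1)p$. Let $H\to\infty$ and then $p\to0$. ∎

**Corollary 1.** *Consider any sequence of basic problems $(\boldsymbol y_t,\mu_t)$. Suppose that $D(\Phi^\star\|\Phi_0)<\infty$, and that the risk-neutral and harmonic types have positive initial mass. Then, for a constant $K$:*

1. *$w(T)\ge K^{-1}(1-\delta)^Tw^{\Phi^\star}(T)$ for every realization.*
2. *If the lotteries are drawn independently, the share $\alpha_t$ that chooses the lottery satisfies*
$$\frac1T\sum_{t<T}d_t\,\mathbb E\big(\alpha_t-\alpha^\star(\boldsymbol y_t,\mu_t)\big)^2\le2\ln\frac1{1-\delta}+\frac{2\ln K}T,\qquad d_t=\mathbb E\Big[\frac{(\boldsymbol y_t-\mu_t)^2}{\max(\boldsymbol y_t,\mu_t)^2}\Big].$$

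*Proof.* If a type of $\Phi^\star$ chooses the lottery, so does the risk-neutral type. If it chooses the safe alternative, so does the harmonic type. Hence Theorem 1 applies with $n=2$.

The function $g_t(\alpha)=\mathbb E\ln(\alpha\boldsymbol y_t+(1-\alpha)\mu_t)$ has $g_t''\le-d_t$. Thus $g_t(\alpha^\star)-g_t(\alpha)\ge d_t(\alpha-\alpha^\star)^2/2$. Take logarithms and expectations in part 1. ∎

Heller and Nehama ask how their analysis extends to several risky alternatives. For such menus, Theorem 1 compares the population with a fixed distribution of preferences. If menus persist and mutations occur, the population also approaches the best mixture for each menu separately. Mutation here plays the role of the fixed share of Herbster and Warmuth (1998).

**Corollary 2.** *Let the types be the strict rankings of a finite set of alternatives, and let $\Phi_0$ be uniform. Modify (1) so that each child draws her type from $\Phi_0$ with probability $\zeta=1/(L_0+1)$. Suppose that a menu of at most $n$ alternatives is in place for a spell of $L\ge L_0$ generations, with realized offspring numbers $y_t(i)$ that are never all zero. Then every mixture $\alpha$ on that menu satisfies*
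$$\frac1L\sum_{t\in\mathrm{spell}}\ln\frac{\sum_i\alpha_iy_t(i)}{\bar y_t}\le(n-1)\ln\frac1{1-\delta}+(k+n)\frac{1+\ln(n(L_0+1))}{L_0}.$$

*Proof.* The share $p_t(i)$ of alternative $i$ is at least $\zeta/n$. With $b_t$ as above, it also satisfies $p_{t+1}(i)\ge(1-\zeta)(1-\delta)e^{b_t(i)}p_t(i)$. Hence
$$\sum_{t\in\mathrm{spell}}b_t(i)\le\ln(n/\zeta)-L\ln\big((1-\zeta)(1-\delta)\big).$$
Sum Lemma 1 over the spell and use $-\ln(1-\zeta)\le1/L_0$. ∎

## 4 Analysis of Small Risks

We return to (1), without mutation, and determine the long-run distribution of preferences for every $\delta\in(0,1)$.

### 4.1 Setup

Let $\Theta$ be a compact metric space, and let $\mathcal P$ be the compact space of probability measures on $\Theta$ with the weak topology. Fix an initial population $\Phi_0$ with full support.

We consider a sequence of environments indexed by a time scale $N\to\infty$. In each environment $y_t(\theta)=\mu_t(1+u_t(\theta))$, where $\mu_t>0$ and the jointly measurable random functions $u_t$ are i.i.d. across generations. This allows any number of correlated alternatives and several decisions per lifetime. We assume the following.

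- **(S1)** $\|u_t\|\le\varepsilon_N\to0$, and $N\,\mathbb E\|u_t\|^2$ is bounded.
- **(S2)** $N\,\mathbb Eu_t(\theta)\to m(\theta)$ and $N\,\mathbb E[u_t(\theta)u_t(\theta')]\to C(\theta,\theta')$ uniformly, where $m$ and $C$ are continuous.
- **(S3)** In the supremum norm over types and over $s$ in any bounded interval,
$$\sum_{t<Ns}u_t(\theta)\Rightarrow s\,m(\theta)+W_s(\theta),\qquad\sum_{t<Ns}u_t(\theta)u_t(\theta')\to s\,C(\theta,\theta')\ \text{ in probability}.$$
Here $W$ is a continuous centered Gaussian process with covariance $\min(s,s')\,C(\theta,\theta')$.

Weak convergence in (S3) is in the sense of van der Vaart and Wellner (1996). We verify all three conditions for utility functions in the proof of Theorem 3.

Write $c(\theta)=C(\theta,\theta)$. For signed measures, write $Cx(\theta)=\int C(\theta,\cdot)\,dx$ and $C(x,x')=x(Cx')$. Let $\nu$ be a maximizer over $\mathcal P$ of the continuous concave function
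$$J(x)=(1-\delta)\Big[x(m)-\tfrac12C(x,x)\Big]+\delta\,x\big(m-\tfrac12c\big).\tag{3}$$
The bracket is the rescaled log growth rate of a population held at $x$, net of the common factor $\mu_t$. The function $m-c/2$ gives the corresponding rate of each type on its own.

**Traits.** A *trait* is a continuous map $R$ from $\Theta$ to a compact metric space. Its distribution under $x$ is denoted $R_\#x$. The trait is *exposed* if $C(x-x',x-x')=0$ implies $R_\#x=R_\#x'$ for all $x,x'\in\mathcal P$. That is, populations that differ in the trait are affected differently by the shocks.

**Long-run law.** The trait has *long-run law* $\mathcal L$ if, for every continuous function $G$ of its distribution and all horizons $T=T_N$ with $T_N/N\to\infty$,
$$\frac1T\sum_{t<T}G(R_\#\Phi_t)\to\int G\,d\mathcal L\quad\text{in probability}.$$
The horizon may grow arbitrarily fast relative to $N$.

For a finite measure $\beta$, the Dirichlet process $\mathrm{DP}(\beta)$ is the law of the random probability measure whose masses on each finite partition $(Q_i)$ are Dirichlet distributed with parameters $\beta(Q_i)$ (Ferguson, 1973).

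### 4.2 Results

**Theorem 2.** *Under (S1)–(S3), every exposed trait $R$ has long-run law*
$$\mathrm{DP}\Big(\frac{2(1-\delta)}{\delta}\,R_\#\nu\Big).$$

The proof uses the diffusion limit of (1). Define
$$r=\frac m\delta-\frac c2-kC\nu-\text{constant},$$
with the constant chosen so that $\nu(r)=0$. The first-order condition for (3) gives $r\le0$.

For $x\in\mathcal P$ and bounded $f$, let $x^f$ be the probability measure with density $e^f/x(e^f)$ with respect to $x$. The diffusion started at $x$ is
$$X_s=x^{f_s},\qquad f_s=W_s+sr+k\int_0^sC(\nu-X_v)\,dv.\tag{4}$$
A law $M$ on $\mathcal P$ is *invariant* if $X_s\sim M$ for all $s$ whenever $X_0\sim M$ is independent of $W$.

There are many invariant laws. For example, every homogeneous population is absorbing. The relevant laws are singled out by the function
$$a(x)=x(r)+\tfrac12\big(x(c)-C(x,x)\big)-kC(x-\nu,x-\nu).$$
As Appendix A shows, $-a(x)$ is the average rate at which types drawn from $\nu$ invade the population $x$.

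**Lemma 2.** *Let $M_N$ be the empirical distribution of $\Phi_0,\dots,\Phi_{T_N-1}$, where $T_N/N\to\infty$. If $M_N$ converges in distribution along a subsequence to $M$, then almost surely $M$ is invariant and $\int a\,dM\ge0$.*

The next lemma is the central step. It shows that this single inequality forces a recursion for all the moments of $M$.

**Lemma 3.** *Let $M$ be invariant with $\int a\,dM\ge0$. Let $g_1,\dots,g_q$ be continuous, $q\ge0$. Let $h$ be a continuous function such that $x(h)=x'(h)$ whenever $x,x'\in\mathcal P$ and $C(x-x',x-x')=0$. Then*
$$(2k+q)\int x(h)\prod_ix(g_i)\,dM=2k\,\nu(h)\int\prod_ix(g_i)\,dM+\sum_i\int x(hg_i)\prod_{l\ne i}x(g_l)\,dM.\tag{5}$$

*Proof of Theorem 2.* The $M_N$ take values in a compact metric space, so every subsequence has a further subsequence that converges in distribution. By Lemmas 2 and 3, its limit $M$ almost surely satisfies (5) for all $h,g_1,\dots,g_q$ that are continuous functions of $R$.

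Draw $x$ from $M$ and then sample agents independently from $x$. Equation (5) describes the trait of agent $q+1$, given the first $q$ traits. With probability $2k/(2k+q)$ it is a fresh draw from $R_\#\nu$. With probability $1/(2k+q)$ each, it repeats one of the earlier traits.

This is the urn of Blackwell and MacQueen (1973), whose directing measure has law $\mathrm{DP}(2kR_\#\nu)$. Hence this is the law of $R_\#x$ under $M$. The limit is nonrandom and is the same along all subsequences, which gives convergence in probability. ∎

We now apply Theorem 2 to expected utility maximizers who face basic problems.

**Utility functions.** Fix a nondegenerate compact interval $Y\subset(0,\infty)$ and any $B\ge2$. We identify an increasing Bernoulli utility $v$ on $Y$ with its relative risk aversion function
$$\theta(z)=-zv''(z)/v'(z).$$
Let $\mathcal U$ consist of all $\theta$ such that $|\theta|\le B$, $|\theta'|\le B$, and $\theta'$ is $B$-Lipschitz. This set is compact in the supremum norm. The type space $\Theta$ may be any closed subset of $\mathcal U$ that contains the constant functions with values in $[0,2]$. In particular, it may be all of $\mathcal U$, or it may contain only CRRA utilities.

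**Decision problems.** Each generation independently draws a problem $(\boldsymbol y,\mu)$, where $\boldsymbol y$ is a nondegenerate lottery with values in $Y$. Define its level $z$, relative variance $\sigma^2$ and premium $\tau$ by
$$z=\mathbb E[\boldsymbol y],\qquad\sigma^2=\mathrm{Var}(\boldsymbol y)/z^2,\qquad\mu=z\big(1-\tau\sigma^2/2\big).$$
The time scale $N$ is the reciprocal of the mean of $\sigma^2$ over problems. We assume that the risks are small and varied.

- **(R1)** $|\boldsymbol y/z-1|\le\varepsilon_N\to0$.
- **(R2)** Conditional on the lottery, $\tau$ has a density on $[-B,B]$, bounded uniformly over lotteries and environments.
- **(R3)** The distribution $\lambda_N$ of $(z,\tau)$, reweighted by $N\sigma^2$, converges weakly to a distribution $\lambda$ with support $Y\times[-B,B]$.

**Theorem 3.** *Assume (R1)–(R3), and let $\Phi_0$ have full support in $\Theta$. For every $\delta\in(0,1)$ and every $z_0\in Y$, relative risk aversion at $z_0$ has long-run law*
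$$\mathrm{DP}\Big(\frac1\delta\,\mathrm{Leb}\big|_{[\delta,\,2-\delta]}\Big).$$

*Proof.* Throughout, $A$ denotes constants that do not depend on $N$, the types or the problem.

*Step 1: individual choice.* Put $\pi(\theta)=2(z-CE_\theta(\boldsymbol y))/(z\sigma^2)$ and $\xi=\boldsymbol y/\mu-1$. Type $\theta$ chooses the lottery iff $\pi(\theta)<\tau$, so
$$u(\theta)=\xi\,\mathbf 1\{\pi(\theta)<\tau\}.$$
We claim that for all types $\theta,\tilde\theta$,
$$|\pi(\theta)-\theta(z)|\le A\varepsilon_N,\qquad|\pi(\theta)-\pi(\tilde\theta)|\le A\|\theta-\tilde\theta\|.\tag{6}$$

The first bound is the expansion of Pratt (1964). Normalize $v_\theta'(z)=1$. The first three derivatives of $v_\theta$ are uniformly bounded, and $v_\theta'$ is bounded away from zero. Hence
$$\mathbb Ev_\theta(\boldsymbol y)=v_\theta(z)-\tfrac12z\theta(z)\sigma^2+O(\varepsilon_N\sigma^2),$$
and inverting $v_\theta$ gives the bound.

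For the second bound, normalize both utilities to have value $0$ and slope $1$ at $y_0=CE_\theta(\boldsymbol y)$. Then $v_\theta'(y)=\exp(-\int_{y_0}^y\theta(w)\,dw/w)$, so
$$|v_\theta(y)-v_{\tilde\theta}(y)|\le A\|\theta-\tilde\theta\|(y-y_0)^2.$$
Since $\mathbb Ev_\theta(\boldsymbol y)=0$ and $\mathbb E(\boldsymbol y-y_0)^2\le A\sigma^2$, we get $|v_{\tilde\theta}(CE_{\tilde\theta}(\boldsymbol y))|\le A\|\theta-\tilde\theta\|\sigma^2$. The lower bound on $v_{\tilde\theta}'$ completes the proof of (6).

*Step 2: conditions (S1) and (S2).* We have $|\xi|\le A\varepsilon_N$. Conditional on the problem, and uniformly over problems,
$$\mathbb E\xi=\tfrac12\tau\sigma^2(1+o(1)),\qquad\mathbb E\xi^2=\sigma^2(1+o(1)).$$
This gives (S1).

By (6) and (R2), replacing $\pi(\theta)$ with $\theta(z)$ changes the moments in (S2) by $O(\varepsilon_N)$. Also, $\lambda_N\{|\tau-\theta(z)|<\eta\}\le A\eta$. Thus the graph of each $\theta$ is $\lambda$-null, and the modified moments are Lipschitz in the types, uniformly in $N$. Hence (S2) holds with
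$$m(\theta)=\int\frac\tau2\,\mathbf 1\{\theta(z)<\tau\}\,d\lambda,\qquad C(\theta,\tilde\theta)=\lambda\{\max(\theta(z),\tilde\theta(z))<\tau\}.\tag{7}$$

*Step 3: condition (S3).* We use the bracketing central limit theorem (van der Vaart and Wellner, 1996, Theorem 2.11.9). Consider independent processes $Z_t$ on a totally bounded metric space, bounded by constants that tend to zero. Their centered sums converge to a continuous Gaussian process if:

- (a) the covariances of the sums converge;
- (b) $\sum_t\mathbb E(Z_t(i)-Z_t(i'))^2\to0$ uniformly over pairs at distance at most $\eta_N$, for every $\eta_N\downarrow0$;
- (c) $\int_0^{\eta_N}\sqrt{\ln\mathcal N_N(\zeta)}\,d\zeta\to0$ for every $\eta_N\downarrow0$.

Here $\mathcal N_N(\zeta)$ is the least size of a partition on each cell of which $\sum_t\mathbb E\sup_{i,i'}|Z_t(i)-Z_t(i')|^2\le\zeta^2$.

Take $Z_t(s,\theta)=\mathbf 1\{t<Ns\}u_t(\theta)$ on $[0,S]\times\Theta$. Condition (a) follows from (S2).

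On a set of types of diameter $\eta$ that contains $\theta_0$, the oscillation of $u$ is at most $|\xi|\mathbf 1\{|\tau-\pi(\theta_0)|\le A\eta\}$. By (R2), this bound has second moment at most $A\eta/N$. Together with (S1), this gives (b).

The class $\mathcal U$ can be partitioned into $\exp(A\eta^{-1/2})$ sets of diameter $\eta$ (ibid., Theorem 2.7.1). The interval $[0,S]$ can be partitioned into $O(1+S/\eta)$ intervals, on each of which at most $\eta N$ of the indicators $\mathbf 1\{t<Ns\}$ vary. Therefore $\ln\mathcal N_N(\zeta)=O(1/\zeta)$ uniformly in $N$, and (c) holds.

For the sums of products in (S3), convergence at each point follows from (S2), since the variances are $O(\varepsilon_N^2)$. On a product of cells of the above partitions, their oscillation is bounded by a sum of independent variables with total mean $O(\eta)$ and total variance $O(\varepsilon_N^2)$. There are finitely many cells for each $\eta$, so the convergence is uniform.

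*Step 4: the maximizer.* Put $F_x(z,\tau)=x\{\theta:\theta(z)<\tau\}$. By (7),
$$J(x)=\frac12\int\big[(\tau-\delta)F_x-(1-\delta)F_x^2\big]\,d\lambda.$$
The integrand is maximized pointwise by truncating $(\tau-\delta)/(2-2\delta)$ to $[0,1]$. This maximum is attained by the distribution $\nu$ of CRRA utilities with coefficient uniform on $[\delta,2-\delta]$. For the trait $R(\theta)=\theta(z_0)$, the measure $2kR_\#\nu$ has density $2k/(2-2\delta)=1/\delta$ on this interval.

*Step 5: exposure.* By (7), $C(x-x',x-x')=\int(F_x-F_{x'})^2\,d\lambda$. If this vanishes, then $F_x=F_{x'}$ on a dense subset of $Y\times[-B,B]$.

Both functions are continuous at $(z_0,\tau)$ unless $\tau$ is an atom of $R_\#x$ or $R_\#x'$. Hence they agree at $(z_0,\tau)$ for all but countably many $\tau\in[-B,B]$, and $R_\#x=R_\#x'$. Theorem 2 now applies. ∎

### 4.3 Interpretation of Results

The endpoints can be read off a single problem. If a share $\alpha$ chooses the lottery, the log odds of the risk takers change in expectation by approximately
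$$\tfrac12\delta\sigma^2\big[\tau-\delta-2(1-\delta)\alpha\big].$$
Rare risk takers spread when $\tau>\delta$, and rare risk avoiders spread when $\tau<2-\delta$. In between, the share that balances the two groups is linear in $\tau$, which corresponds to a uniform distribution.

The population keeps fluctuating around this balance. The same covariance $C$ governs the shocks that displace it and the selection that restores it. This is why $C$ cancels from the concentration parameter, leaving only $\delta$.

## 5 Discussion

**Empirical predictions.** In the limit law of Theorem 3, the parent–child regression slope $\delta$ determines the following quantities.

1. Relative risk aversion lies in $[\delta,2-\delta]$. Pooled over independent populations it is uniform, with mean $1$ and variance $(1-\delta)^2/3$.
2. The share of a population with coefficient below $\rho\in(\delta,2-\delta)$ has a beta distribution with parameters $(\rho-\delta)/\delta$ and $(2-\delta-\rho)/\delta$.
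3. Differences between independent populations account for the fraction $1/(1+2k)=\delta/(2-\delta)$ of the total variance. By Theorem 2, the same fraction applies to every exposed real-valued trait with positive variance.

For $\delta=0.2$, the range is $[0.2,1.8]$ and the fraction is $1/9$. This agrees qualitatively with Falk et al. (2018), who find substantial differences in preferences between countries and larger differences within them. Our lotteries are over offspring, so a quantitative comparison would also require a link between money and fitness.

**Constant relative risk aversion.** The long-run law is the same at every level $z_0$, although this was not assumed of the initial population. The conclusion concerns the population. We do not claim that each surviving agent has a CRRA utility.

**Multiple risky alternatives.** Theorems 1 and 2 allow arbitrary correlation among the alternatives, and Corollary 2 gives near-optimal hedging on every persistent menu. The uniform shape in Theorem 3 is derived for choices between a safe and a risky alternative. With other menus, the mean of the Dirichlet process is found by maximizing (3).

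**Limitations.** The population is infinite, so rare types are never lost by chance, and $\delta$ is exogenous. The exact law requires small risks that are independent across generations. For large risks we have the bounds of Section 3, but no formula for the long-run distribution.

## 6 Conclusion

Heterogeneity in risk aversion can arise and persist without a gene that encodes its distribution. If preferences pass imperfectly from parents to children, selection among them achieves at least $1-\delta$ times the optimal growth rate. When risks are small, it produces relative risk aversion that is on average uniform between $\delta$ and $2-\delta$, with fluctuations described by a Dirichlet process. The uniform distribution on $[0,2]$ is the limit of weak inheritance.

## Appendix A: The Diffusion Limit (Proof of Lemma 2)

*Step 1: the limiting equation.* Differentiating along the segment from $f$ to $g$ produces a covariance, so
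$$|x^f(h)-x^g(h)|\le\|h\|\,\|f-g\|.\tag{8}$$
By Picard iteration, for every $x\in\mathcal P$ and bounded measurable $\omega$ on $[0,S]\times\Theta$, the equation
$$f_s=\omega_s-k\int_0^sCx^{f_v}\,dv\tag{9}$$
has a unique bounded solution. The solution is continuous if $\omega$ is. In particular, (4) is well defined.

Suppose that $x_N\to x$ weakly and $\omega^N\to\omega$ uniformly, with $\omega$ continuous. Then $\|Cx_N^{f_v}-Cx^{f_v}\|\to0$ for each $v$. By (8) and Gronwall's inequality, the solutions converge uniformly. It follows that $P_sG(x)=\mathbb E[G(X_s)\mid X_0=x]$ is jointly continuous in $(s,x)$ for every continuous $G$.

*Step 2: finite horizons.* Write $\bar u_t=\Phi_t(u_t)$. The logarithm of the multiplier in (1) is
$$L_t=\delta(u_t-\bar u_t)-\delta(u_t-\bar u_t)\bar u_t-\tfrac{\delta^2}2(u_t-\bar u_t)^2+O(\|u_t\|^3).\tag{10}$$
Start the chain at $x_N\to x$, and put $t(s)=\lfloor Ns/\delta^2\rfloor$. Dropping the terms that do not depend on the type, we have $\Phi_{t(s)}=x_N^{f_s^N}$ with
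$$f_s^N=\sum_{t<t(s)}\Big[\delta u_t-\tfrac{\delta^2}2u_t^2-k\delta^2u_t\bar u_t+O(\|u_t\|^3)\Big].$$

By (S1) and Kolmogorov's inequality, $\sum_{t<t(s)}\|u_t\|^2$ differs from its mean by $o_P(1)$, uniformly on $[0,S]$. Thus the cubic terms are negligible, and the quadratic terms vary by $O(\eta)+o_P(1)$ over time intervals of length $\eta$. Together with (S3), this shows that $s\mapsto f_s^N$ is asymptotically equicontinuous in probability.

Divide $[0,S]$ into intervals of length $\eta$. On each interval, replace $\Phi_t$ by its value at the start and apply the second part of (S3). By (8), the replacement error is at most $O_P(1)$ times the modulus of continuity of $f^N$ at scale $\eta$. Letting $N\to\infty$ and then $\eta\to0$ gives
$$\sup_{s\le S}\Big\|\delta^2\sum_{t<t(s)}u_t\bar u_t-\int_0^sC\Phi_{t(v)}\,dv\Big\|\to0\quad\text{in probability}.$$

Hence $f^N$ solves (9) with a forcing term $\omega^N$. By (S3) and Brownian scaling, $\omega^N_s\Rightarrow W_s+s(m/\delta-c/2)$. Up to a term that does not depend on the type, this is the forcing term of (4). Step 1 and the continuous mapping theorem give $\Phi_{t(s)}\Rightarrow X_s$.

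Let $Q_N$ be the transition operator of the chain. The sequence $x_N\to x$ was arbitrary and $\mathcal P$ is compact, so
$$\|Q_N^{t(s)}G-P_sG\|\to0.\tag{11}$$

*Step 3: invariance.* Fix $s>0$ and a continuous $G$. The variables $G(\Phi_{t+t(s)})-Q_N^{t(s)}G(\Phi_t)$ are bounded and centered, and they are uncorrelated at lags of at least $t(s)$. Their average over $t<T$ therefore has variance $O(N/T)$. The averages of $G(\Phi_{t+t(s)})$ and of $G(\Phi_t)$ differ by $O(N/T)$.

By (11), $\int(P_sG-G)\,dM_N\to0$ in probability. Taking rational $s$ and a countable dense set of functions $G$ shows that $M$ is almost surely invariant.

*Step 4: the inequality.* Let $1_\theta$ be the point mass at $\theta$. By (10), (S1) and (S2), $N\delta^{-2}\,\mathbb E[L_t(\theta)\mid\Phi_t=x]$ converges uniformly to the continuous function
$$\begin{aligned}\iota(\theta,x)&=\frac{m(\theta)-x(m)-C(1_\theta-x,x)}\delta-\tfrac12C(1_\theta-x,1_\theta-x)\\&=r(\theta)-x(r)+kC(1_\theta-x,\nu-x)-\tfrac12\big(x(c)-C(x,x)\big).\end{aligned}$$
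In particular, $\int\iota(\theta,x)\,\nu(d\theta)=-a(x)$.

Fix $\Psi$ with $D(\Psi\|\Phi_0)<\infty$. By (2), $\sum_{t<T}\Psi(L_t)\le D(\Psi\|\Phi_0)$. The martingale part of this sum has variance $O(T/N)$. Multiplying by $N/(\delta^2T)$ and passing to the limit gives $\iint\iota\,d\Psi\,dM\le0$ almost surely.

Since $\Phi_0$ has full support, some sequence of such measures $\Psi$ converges weakly to $\nu$. Hence $\int a\,dM\ge0$ almost surely. ∎

## Appendix B: The Entropy Argument (Proof of Lemma 3)

The argument is in the spirit of the free-energy method of Holley and Stroock (1977). We measure entropy relative to the law of the accumulated shocks, which removes the dependence on dimension.

Let $(\psi_j)$ be an orthonormal basis of the reproducing kernel Hilbert space of $C$. The functions $\psi_j$ are continuous, and $C^d=\sum_{j\le d}\psi_j\otimes\psi_j$ converges uniformly to $C$. The Karhunen–Loève expansion provides independent standard Brownian motions $B^j$ such that $W^d=\sum_{j\le d}B^j\psi_j$ is the conditional expectation of $W$ given $B^1,\dots,B^d$. It satisfies $\mathbb E\sup_{s\le S}\|W_s^d-W_s\|^2\to0$ for each $S$. If the basis is finite, we extend it by zero functions.

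*Step 1: an inequality in dimension $d$.* Fix $x\in\mathcal P$. For $\eta\in\mathbb R^d$ and $s\ge0$, put $f=\sum_{j\le d}\eta_j\psi_j+sr$ and
$$U_s(\eta)=2k\big[\ln x(e^f)-\nu(f)\big],\qquad H_s(\eta)=D(x^f\|x)=x^f(f)-\ln x(e^f).$$
Since $r\le0$ and $\nu(r)=0$, differentiation gives
$$\partial_jU=2k(x^f-\nu)(\psi_j),\qquad\partial_sU=2k\,x^f(r)\le0,\qquad\eta\cdot\nabla U+s\,\partial_sU=U+2kH.\tag{12}$$

Let $\eta(s)$ solve $d\eta=dB-\frac12\nabla U_s(\eta)\,ds$ with $\eta(0)=0$. The associated $f_s^d$ and $X_s^d=x^{f_s^d}$ solve (4) with $W^d$ and $C^d$ in place of $W$ and $C$. Expectations of functions of $\eta$ are taken at $\eta(s)$.

Let $p_s$ be the density of $\eta(s)$, let $\gamma_s$ be the density of $N(0,sI_d)$, and put $\ell_s=\ln(p_s/\gamma_s)$. Girsanov's theorem and Itô's formula give
$$\ell_s(\eta)=-\tfrac12U_s(\eta)+\ln\mathbb E\exp\int_0^sV_v\big(\tfrac vs\eta+\beta_v\big)\,dv.$$
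Here $\beta$ is a Brownian bridge of length $s$, and $V=\frac12\partial_sU+\frac14\Delta U-\frac18|\nabla U|^2$.

The function $V$ and all its derivatives are bounded, as are all derivatives of $U$ of positive order. Hence $\ell$ is smooth for $s>0$, and its derivatives of positive order are bounded locally uniformly in $s$. The resulting Gaussian decay of $p_s$ justifies the differentiations and integrations by parts below.

Define
$$K_s=\mathbb E\,\ell_s=D(p_s\|\gamma_s)\ge0,\qquad I_s=\mathbb E|\nabla(\ell_s+U_s)|^2.$$
We have $\partial_sp=\frac12\nabla\cdot(\nabla p+p\nabla U)$, $\partial_s\gamma=\frac12\Delta\gamma$, and $\nabla\ln p=\nabla\ell-\eta/s$. Therefore
$$\frac{dK_s}{ds}=-\tfrac12\mathbb E\big[\nabla\ell\cdot\nabla(\ell+U)\big],$$
$$\frac{d\,\mathbb EU_s}{ds}=\mathbb E\,\partial_sU-\tfrac12\mathbb E\big[\nabla U\cdot\nabla(\ell+U)\big]+\frac{\mathbb E[\eta\cdot\nabla U]}{2s}.$$
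Adding these equations and using (12),
$$\frac d{ds}(K_s+\mathbb EU_s)\le-\tfrac12I_s+\frac{\mathbb E[U_s+2kH_s]}{2s}.$$
Both $K_s$ and $\mathbb EU_s$ tend to zero with $s$. Integrating gives
$$2K_S+\int_0^SI_s\,ds\le\int_0^S\frac{\mathbb E[U_s+2kH_s]}s\,ds-2\,\mathbb EU_S.\tag{13}$$

*Step 2: letting $d\to\infty$.* Now draw $x$ from $M$, independently of $W$, and average $K_s$, $I_s$ and all expectations over $x$. Inequality (13) continues to hold.

By (8) and Gronwall's inequality, $\mathbb E\sup_{s\le S}\|f_s^d-f_s\|^2\to0$. Itô's formula gives $\mathbb EU_s=2k\int_0^s\mathbb E\,a^d(X_v^d)\,dv$, where $a^d$ is $a$ with $C^d$ in place of $C$ and with $r$ unchanged. By invariance,
$$\mathbb EU_s\to2ks\int a\,dM,\qquad\mathbb EH_s\to\bar H(s):=\mathbb E\,D(X_s\|X_0).$$
Moreover, $\mathbb E|U_s|$ and $\mathbb EH_s$ are bounded by a constant times $\mathbb E\|f_s^d\|$, which is $O(\sqrt s+s)$ uniformly in $d$.

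By dominated convergence, the right side of (13) converges to
$$\Gamma(S)-2kS\int a\,dM\le\Gamma(S),\qquad\text{where }\ \Gamma(S)=2k\int_0^S\frac{\bar H(s)}s\,ds.\tag{14}$$

*Step 3: $\Gamma(S)=o(S)$.* By (4), $f_s=W_s+sb_s$, where $b_s$ belongs to a fixed bounded and equicontinuous family of functions. Given $\zeta>0$, choose a finite Borel partition of $\Theta$ on whose cells every member of this family oscillates by at most $\zeta$. Let $x_{\min}$ be the smallest positive mass that $x$ assigns to a cell.

Among the cells of positive mass, take one on which the supremum of $b_s$ is largest, and call this supremum $b^*$. Then
$$X_s(f_s)\le\|W_s\|+sb^*,\qquad\ln x(e^{f_s})\ge-\|W_s\|+s(b^*-\zeta)+\ln x_{\min}.$$
We also have $D(X_s\|x)\le2\|f_s\|$. Thus, for a constant $A$,
$$D(X_s\|x)\le2\|W_s\|+\min\big\{As,\ \zeta s+\ln(1/x_{\min})\big\}.$$
Since $\mathbb E\|W_s\|=O(\sqrt s)$, bounded convergence gives $\limsup_{s\to\infty}\bar H(s)/s\le\zeta$. As $\zeta$ is arbitrary, $\Gamma(S)=o(S)$.

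*Step 4: integration by parts.* Fix $j$, and assume without loss of generality that $\|g_i\|\le1$. Put $G(x)=\prod_ix(g_i)$ and
$$\Lambda(x)=\sum_i\big[x(\psi_jg_i)-x(\psi_j)x(g_i)\big]\prod_{l\ne i}x(g_l)-2k\,G(x)\,(x-\nu)(\psi_j).$$
Equation (5) for $h=\psi_j$ is the statement that $\int\Lambda\,dM=0$.

For $d\ge j$ we have $\Lambda(x^f)=\partial_j[G(x^f)]-G(x^f)\,\partial_jU$. Integration by parts against $p_s$ yields
$$\mathbb E\Lambda(X_s^d)=\mathbb E\Big[G(X_s^d)\Big(\frac{\eta_j}s-\partial_j(\ell+U)\Big)\Big].$$
Gibbs' inequality gives $\mathbb E\eta_j^2/(4s)\le K_s+\ln\int e^{\eta_j^2/(4s)}\gamma_s\,d\eta\le K_s+\frac12$. Consequently,
$$\big(\mathbb E\Lambda(X_s^d)\big)^2\le2I_s+\frac{8K_s+4}s.$$

Integrate over $s\in[S/2,S]$ and let $d\to\infty$. By invariance, $\mathbb E\Lambda(X_s^d)\to\int\Lambda\,dM$ for every $s$. By (13), (14) and the monotonicity of $\Gamma$,
$$\frac S2\Big(\int\Lambda\,dM\Big)^2\le2\Gamma(S)+\big(4\Gamma(S)+4\big)\ln2.$$
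The right side is $o(S)$, so $\int\Lambda\,dM=0$.

*Step 5: general $h$.* Equation (5) is linear and continuous in $h$, and it holds trivially for constants. It therefore holds on the closed span of $\{1,\psi_1,\psi_2,\dots\}$.

A signed measure that annihilates this span has total mass zero, so it is a multiple of $x-x'$ for some $x,x'\in\mathcal P$ with
$$C(x-x',x-x')=\sum_j\big((x-x')(\psi_j)\big)^2=0.$$
By assumption, such a measure annihilates $h$. The Hahn–Banach theorem places $h$ in the closed span. ∎
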